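\documentclass[a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\def\eps{\varepsilon}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\d{\partial}
\def\G{{\mathcal G}}
\def\T{{\mathcal T}}
\def\E{{\mathcal E}}
\def\app{{\rm app}}
\def\RE{\operatorname{Re}}
\def\IM{\operatorname{Im}}
\def\uq{{\underline q}}
\def\ur{{\underline r}}
\def\um{{\underline m}}
\def\up{{\underline p}}
\def\rq{\smallskip\noindent{\it Remark.} }

\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{theo}[lem]{Theorem}
\newtheorem{hyp}[lem]{Assumption}
\numberwithin{equation}{section}

\begin{document}
\title[Focus crossing: the sharp range of powers]{Semi-classical
Schr\"odinger equations with harmonic potential: the sharp range of
powers for the focus crossing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the semi-classical Schr\"odinger equation in $\R^n$, with
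isotropic harmonic potential and a short range defocusing nonlinearity
$\eps^{n\sigma}|u|^{2\sigma}u$. If $\sigma\ge 2/(n+2)$, we prove that
the passage through the first focus is governed by the nonlinear
scattering operator, in any dimension, for data of any size in
$\Sigma$, and up to the energy-critical power. This threshold is
sharp. For every $1/n<\sigma<2/(n+2)$, we construct an asymptotic
state in $\Sigma$ which is shared by uncountably many solutions of the
defocusing nonlinear Schr\"odinger equation, and data for which the
semi-classical solution has no limiting profile at the focus. The
construction rests on an unstable self-similar solution.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}
Let $\eps\in\,]0,1]$, and let $f$ belong to
$\Sigma=\{f\in H^1(\R^n):xf\in L^2(\R^n)\}$. For the linear problem
\[
i\eps\d_t u^\eps+\tfrac12\eps^2\Delta u^\eps=\tfrac12|x|^2u^\eps,
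\qquad u^\eps_{\mid t=0}=f,
\]
all the rays pass through the origin at the times $\pi/2+k\pi$, and the
amplitude is then of order $\eps^{-n/2}$. We study the nonlinear
perturbation which becomes visible precisely at this amplitude,
\begin{equation}\label{eq:nl}
\left\{\begin{aligned}
&i\eps\d_t u^\eps+\tfrac12\eps^2\Delta u^\eps=\tfrac12|x|^2u^\eps
+\eps^{n\sigma}F(u^\eps),\qquad F(z)=|z|^{2\sigma}z,\\
&u^\eps_{\mid t=0}=f+r^\eps,\qquad \|r^\eps\|_\Sigma\to0\ \text{ as }\eps\to0 .
\end{aligned}\right.
\end{equation}
Throughout the paper, the power is short range and at most
energy-critical:
\begin{equation}\label{eq:range}
n\sigma>1,\qquad (n-2)\sigma\le2 .
\end{equation}
Carles \cite{Ca} proved that each passage through a focus is governed
by the scattering operator of
\begin{equation}\label{eq:nls}
i\d_\tau\psi+\tfrac12\Delta\psi=F(\psi).
\end{equation}
He assumes that $n\le5$, $\sigma>1/2$, $(n-2)\sigma<2$, and that either
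$f$ is small or $\sigma$ is larger than the Strauss exponent
\[
\sigma_0(n)=\frac{2-n+\sqrt{n^2+12n+4}}{4n}
>\max\Big(\frac1n,\frac2{n+2}\Big).
\]
The same restrictions appear in \cite{CM}, for other quadratic
potentials. Data with several quadratic oscillations are treated in
\cite{CFG}, for $L^2$-supercritical powers. Our aim is to determine
for which powers the description of the crossing holds for all data.

The plan is as follows. Three exact changes of variables remove the
potential: one before the focus, one across it, and one after it. What
remains is a nonlinear Schr\"odinger equation whose coupling coefficient
tends to $|s|^{n\sigma-2}$ as $\eps\to0$. On the way to the focus, the
solution leaves the singular time $s=0$, and we need uniqueness for the
limit equation. Past the focus, it returns to $s=0$, and a weak
compactness argument is enough. So only the first stage restricts
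$\sigma$. The scaling of the limit equation preserves
$|x|^{-(n-1/\sigma)}$, which belongs to $H^1_{\rm loc}$ exactly when
$\sigma<2/(n+2)$. We show that this singularity can destroy uniqueness.

Denote $U_0(\tau)=e^{i\frac\tau2\Delta}$,
$\widehat f(\xi)=\int e^{-ix\cdot\xi}f(x)dx$, and
\[
\G f=(2i\pi)^{-n/2}\widehat f,\qquad \psi_-=\G f .
\]
The operator $\G$ is unitary on $L^2$, and is an isomorphism of
$\Sigma$. Unless otherwise stated, solutions are continuous in time with
values in $\Sigma$. We use the following known facts.

\begin{prop}\label{prop:known}
Assume \eqref{eq:range}. For any datum in $\Sigma$, \eqref{eq:nls} has a
unique global solution $\psi$, and $U_0(-\tau)\psi(\tau)$ converges in
$L^2$ as $\tau\to+\infty$. If $\sigma\ge\sigma_0(n)$, it converges in
$\Sigma$.
\end{prop}

For $(n-2)\sigma<2$, see \cite{Caz,TY,Ts,CW,NO}. For $(n-2)\sigma=2$,
the solution belongs to $L^{2(n+2)/(n-2)}(\R^{1+n})$ by
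\cite{CKSTT,RV,Visan}, and the statement follows from Strichartz
inequalities applied to $\psi$, $\nabla\psi$ and $(x+i\tau\nabla)\psi$.

For $\phi\in L^2$ and $|t-k\pi|<\pi/2$, set
\[
u^\eps_k[\phi](t,x)=\frac{e^{in\frac\pi4-ink\frac\pi2}}{(2\pi|\cos t|)^{n/2}}
\,\widehat\phi\Big(\frac{-x}{\cos t}\Big)e^{-i\frac{|x|^2}{2\eps}\tan t}.
\]

\begin{hyp}\label{hyp}
In addition to \eqref{eq:range}, $\sigma\ge\frac2{n+2}$. (This adds
nothing if $n\le2$.)
\end{hyp}

\begin{theo}\label{th:princ}
Let $n\ge1$ and $f\in\Sigma$. Under Assumption~\ref{hyp}, \eqref{eq:nls}
has a unique solution $\psi$ such that
\begin{equation}\label{eq:final}
\|U_0(-\tau)\psi(\tau)-\psi_-\|_\Sigma\to0\quad\text{as }\tau\to-\infty .
\end{equation}
Let $\psi_+=S\psi_-$ be the limit of $U_0(-\tau)\psi(\tau)$ in $L^2$ as
$\tau\to+\infty$. For any $t<3\pi/2$, $u^\eps$ exists on $[0,t]$ if
$\eps$ is small, and the following limits hold as $\eps\to0$.
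\begin{enumerate}
\item If $0\le t<\pi/2$, then $u^\eps(t)-u^\eps_0[\psi_-](t)\to0$ in
$L^r$, for every $r$ such that $H^1\subset L^r$.
\item If $\tau\in\R$, then
$\eps^{n/2}u^\eps(\frac\pi2+\eps\tau,\eps\,\cdot)\to\psi(\tau)$ in $L^2$.
\item If $\pi/2<t<3\pi/2$, then $u^\eps(t)-u^\eps_1[\psi_+](t)\to0$ in
$L^r$, for $2\le r<2\sigma+2$. If $\sigma\ge\sigma_0(n)$, or if
$\|f\|_\Sigma$ is small, this holds for every $r$ such that
$H^1\subset L^r$.
\end{enumerate}
\end{theo}

\rq This contains the main theorem of \cite{Ca}. It adds all dimensions
$n\ge6$, powers $\sigma\le1/2$, the energy-critical power, and large
data for $\sigma\le\sigma_0(n)$.

\begin{cor}\label{cor:iter}
Let $n\ge1$, $\sigma\ge\sigma_0(n)$, $(n-2)\sigma\le2$ and $f\in\Sigma$.
If $k\ge1$ and $|t-k\pi|<\pi/2$, then
$u^\eps(t)-u^\eps_k[S^k\psi_-](t)\to0$ in $L^r$, for every $r$ such that
$H^1\subset L^r$.
\end{cor}

Our second theorem shows that Assumption~\ref{hyp} is necessary.

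\begin{theo}\label{th:sharp}
Let $n\ge3$ and $\frac1n<\sigma<\frac2{n+2}$. There exists a radial
function $f\in\Sigma$, smooth outside the origin and exponentially
decaying, with the following properties.
\begin{enumerate}
\item Uncountably many solutions $\psi\in C(\R;\Sigma)$ of
\eqref{eq:nls} satisfy \eqref{eq:final}.
\item There is a family $r^\eps\to0$ in $\Sigma$ such that the solution
of \eqref{eq:nl} has no profile at the focus:
$\eps^{n/2}u^\eps(\frac\pi2,\eps\,\cdot)$ has two distinct limit points
in $L^2$ as $\eps\to0$.
\end{enumerate}
\end{theo}

\rq The first point concerns \eqref{eq:nls} alone. Wave operators in
$\Sigma$ were constructed by Cazenave and Weissler \cite{CW} for
$\sigma>2/(n+2)$, and by Nakanishi and Ozawa \cite{NO} at the endpoint.
For $n\ge3$ and $1/n<\sigma<2/n$, Nakanishi \cite{Na} proved that every
state in $L^2$ is the asymptotic state of some solution, leaving
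uniqueness open. Uniqueness results for randomized states are given in
\cite{Mu,NY}. Guo, Shen, Wu and Yang \cite{GSWY} showed, for $n=3$, that
the solution map is not uniformly continuous in supercritical weighted
spaces. To our knowledge, Theorem~\ref{th:sharp} is the first example
of non-uniqueness for this defocusing final state problem. It shows that
the exponent $2/(n+2)$ of \cite{CW,NO} is optimal.

\rq Two questions are not settled here. For large data and
$2/(n+2)\le\sigma<\sigma_0(n)$, we do not know whether
$\psi_+\in\Sigma$ (see \cite{BGTV,BFGV}). In this range we therefore
cross only one focus, and we need $r<2\sigma+2$ past it. Also, we do not
prove that the solutions in Theorem~\ref{th:sharp} have distinct limits
as $\tau\to+\infty$. What we disprove is the uniqueness of $\psi$, by
which $S$ is defined, and the asymptotics at the focus.

\smallskip
Theorem~\ref{th:princ} combines the lens transform \cite{Ni,Ca02}, the
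local theory of \cite{CW,NO}, and the argument of Tsutsumi and Yajima
\cite{TY}, which we make uniform in $\eps$. The idea of deducing
non-uniqueness from an unstable self-similar solution is due to Jia and
\v Sver\'ak \cite{JS} and Vishik \cite{Vi}, in fluid mechanics. As in
\cite{Vi,ABC}, a large parameter reduces the instability to that of a
steady state, but we use no external force. Our steady state contains a
ring-shaped dark soliton, and we exploit the transverse instability of
dark solitons \cite{KuT,RT}. Non-vanishing data are used to cope with
the low regularity of $F$, as in \cite{CN}.

The changes of variables are described in Sect.~\ref{sec:lens}.
Theorem~\ref{th:princ} and its corollary are proved in
Sect.~\ref{sec:pos}. The unstable self-similar solution is constructed
in Sect.~\ref{sec:self}, and Theorem~\ref{th:sharp} is proved in
Sect.~\ref{sec:neg}.

\section{Lens transforms}\label{sec:lens}
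Set $\alpha=2-n\sigma<1$, and for $\eps\ge0$,
\[
a_\eps(s)=(\eps^2+s^2)^{-\alpha/2},\qquad
b_\eps(\tau)=(1+\eps^2\tau^2)^{-\alpha/2}.
\]
Define $w_k^\eps$ and $\psi^\eps$ by
\begin{align}
u^\eps(t,x)&=\frac{e^{-ink\frac\pi2}}{|\cos t|^{n/2}}
e^{-i\frac{|x|^2}{2\eps}\tan t}\,
w_k^\eps\Big(\eps\tan t,\frac x{\cos t}\Big),
&&|t-k\pi|<\frac\pi2,\label{eq:lens1}\\
u^\eps(t,x)&=\frac1{(\eps\sin t)^{n/2}}e^{i\frac{|x|^2}{2\eps}\cot t}\,
\psi^\eps\Big(-\frac{\cot t}\eps,\frac x{\eps\sin t}\Big),
&&0<t<\pi.\label{eq:lens2}
\end{align}
Then $w_0^\eps(0)=f+r^\eps$, and $u_k^\eps[\phi]$ is the right-hand side
of \eqref{eq:lens1} with $w_k^\eps$ replaced by $\G^{-1}\phi$.

\begin{lem}\label{lem:lens}
The equation in \eqref{eq:nl} is equivalent to
\begin{equation}\label{eq:w}
\E_\eps(w):=i\d_sw+\tfrac12\Delta w-a_\eps(s)F(w)=0
\end{equation}
for $w=w_k^\eps$, and to
$i\d_\tau\psi^\eps+\frac12\Delta\psi^\eps=b_\eps(\tau)F(\psi^\eps)$.
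Moreover, with $k=0$ if $\tau<0$ and $k=1$ if $\tau>0$,
\begin{equation}\label{eq:pc}
U_0(-\tau)\psi^\eps(\tau)=\G\,U_0(-s)w_k^\eps(s),\qquad s=-1/\tau .
\end{equation}
\end{lem}
\begin{proof}
The equations follow by differentiation. The coefficients which appear
are $(\eps/|\cos t|)^{-\alpha}=a_\eps(\eps\tan t)$ and
$(\sin t)^\alpha=b_\eps(-\cot t/\eps)$. Comparing \eqref{eq:lens1} and
\eqref{eq:lens2}, we find
$\psi^\eps(\tau,z)=e^{-ink\pi/2}|s|^{n/2}e^{-is|z|^2/2}w_k^\eps(s,sz)$.
Integration against the kernel of $U_0(-\tau)$ gives \eqref{eq:pc}.
\end{proof}

For $\eps=0$, \eqref{eq:pc} is the pseudo-conformal transform. It maps a
solution $\psi$ of \eqref{eq:nls} to solutions $w_0$ (for $s>0$) and
$w_1$ (for $s<0$) of $\E_0(w)=0$. Condition \eqref{eq:final} means that
$w_0(s)\to f$ in $\Sigma$ as $s\to0^+$.

We denote by $F'$ the real differential of $F$,
\[
F'(z)\zeta=(\sigma+1)|z|^{2\sigma}\zeta+\sigma|z|^{2\sigma-2}z^2\bar\zeta .
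\]

\section{Crossing the focus}\label{sec:pos}
In this section, Assumption~\ref{hyp} is in force.

\subsection{Strichartz inequalities}
If $n\ge3$, let $\um=2n/(n-2)$. If $n\le2$, take $\um<\infty$ so large
that $\um>2\sigma+2$ and $n\sigma/\um\le n\sigma-1$. Define
\[
\frac1\ur=\frac12-\frac\sigma\um,\qquad \frac2\uq=\frac{n\sigma}\um,\qquad
\frac1\up=1-\frac2\uq .
\]
The pair $(\uq,\ur)$ is admissible, $\ur<\infty$, and
$H^1\subset L^\um\cap L^\ur$. Assumption~\ref{hyp} gives
$\alpha\le1/\up$. Hence, for any $K>0$,
\[
\bar a(s):=K|s|^{-\max(\alpha,0)}\in L^1(-1,1)\cap L^{\up,\infty}(-1,1),
\]
where $L^{\infty,\infty}=L^\infty$. For an interval $I$, set
\[
X=L^\infty(I;L^2)\cap L^{\uq,2}(I;L^\ur),\qquad
Y=L^1(I;L^2)+L^{\uq',2}(I;L^{\ur'}).
\]
We use the Strichartz inequality in Lorentz spaces (\cite{NO}; see
\cite{KT} for the case $\uq=2$):
\begin{equation}\label{eq:stri}
\|z\|_X\le C\|z(s_0)\|_{L^2}+C\|(i\d_s+\tfrac12\Delta)z\|_Y,\qquad s_0\in I .
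\end{equation}

\subsection{A stability result}
\begin{prop}\label{prop:loc}
Let $g\in\Sigma$ and $K>0$. There exist $T,\delta>0$ with the following
property. Let $I=[-T,T]$, $s_0\in I$, $\|\varphi-g\|_\Sigma\le\delta$,
and let $a$ be real and measurable, with $|a|\le\bar a$. Then
\[
i\d_sw+\tfrac12\Delta w=aF(w),\qquad w(s_0)=\varphi,
\]
has a solution $w\in C(I;\Sigma)$, which is unique on every subinterval
containing $s_0$. If $(a_j,\varphi_j)$ satisfy the same conditions,
$a_j\to a$ a.e.\ and $\varphi_j\to\varphi$ in $\Sigma$, then $w_j\to w$
in $C(I;\Sigma)$.
\end{prop}
\begin{proof}
Let $\eta>0$, and pick $\phi\in C_0^\infty$ with
$\|g-\phi\|_{H^1}\le\eta$. Suppose that $\|w(s)-g\|_{H^1}\le\eta$ on
$I$. Since $|w|^{2\sigma}\lesssim|\phi|^{2\sigma}+|w-\phi|^{2\sigma}$,
H\"older's inequality gives
\begin{equation}\label{eq:key}
\|\bar a|w|^{2\sigma}z\|_Y\le
C\|\phi\|_{L^\infty}^{2\sigma}\|\bar a\|_{L^1(I)}\|z\|_{L^\infty L^2}
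+C\eta^{2\sigma}\|z\|_{L^{\uq,2}L^\ur}.
\end{equation}
Let $B$ range over $\mathrm{Id}$, $\nabla$ and $x+is\nabla$. These
operators commute with $i\d_s+\frac12\Delta$, and
$BF(w)=\mathcal D_B(w)Bw$, where the real-linear map $\mathcal D_B(w)$
is continuous in $w\in\C$ and is $O(|w|^{2\sigma})$. Consider the set
of functions $w$ such that
\[
\sum_B\|Bw-U_0(\cdot)B(0)g\|_X\le\eta/4 .
\]
It is complete for the distance of $X$, and its elements satisfy
$\|w(s)-g\|_{H^1}\le\eta$ if $T$ is small. The norm of $U_0(\cdot)B(0)g$
in $L^{\uq,2}(I;L^\ur)$ tends to zero with $T$. So \eqref{eq:key} yields
$\|aBF(w)\|_Y\le C\eta^{1+2\sigma}+o(1)$ as $T\to0$. Choose $\eta$ small,
then $T$ and $\delta$ small. By \eqref{eq:stri} and \eqref{eq:key},
Duhamel's map preserves the set and is a contraction.

The difference of two solutions in $C(I;\Sigma)$ belongs to $X$.
Uniqueness follows from \eqref{eq:stri} and \eqref{eq:key}, applied near
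a time where they agree, with $g$ equal to their common value.

For the last assertion, \eqref{eq:stri} and \eqref{eq:key} give
\begin{align*}
\|w_j-w\|_X&\le o(1)+C\|(a_j-a)|w|^{2\sigma}w\|_Y,\\
\|B(w_j-w)\|_X&\le o(1)+C\|(a_j\mathcal D_B(w_j)-a\mathcal D_B(w))Bw\|_Y .
\end{align*}
The multipliers acting on $w$ and $Bw$ are uniformly bounded from
$L^{\uq,2}L^\ur$ to $Y$. By density, we may test them on
$C_0^\infty(\{s\ne0\}\times\R^n)$. Dominated convergence then settles the
first line. Thus $w_j\to w$ in $L^\infty L^2$, so
$\mathcal D_B(w_j)\to\mathcal D_B(w)$ in measure. This sequence is bounded
in $L^\infty L^{\um/2\sigma}$, and $\um/2\sigma>\ur'$, which settles the
second line.
\end{proof}

If the coefficients are uniformly bounded, the proposition applies near
any time. By a finite covering, the convergence then propagates to every
compact interval on which the limit solution exists.

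\subsection{Before and near the focus}
Apply Proposition~\ref{prop:loc} with $g=f$, $s_0=0$ and $a=a_\eps$. We
obtain a unique solution $w_0$ of $\E_0(w_0)=0$ with $w_0(0)=f$, and
$w_0^\eps\to w_0$ in $C([0,T];\Sigma)$. For $0\le t<\pi/2$, we infer that
$w_0^\eps(\eps\tan t)\to f$ in $\Sigma$. This is the first point of
Theorem~\ref{th:princ}.

By \eqref{eq:pc} and Proposition~\ref{prop:known}, $w_0$ defines a global
solution $\psi$ of \eqref{eq:nls}, the only one which satisfies
\eqref{eq:final}. We have $\psi^\eps(-1/T)\to\psi(-1/T)$ in $\Sigma$, and
$b_\eps\to1$ locally uniformly. Therefore $\psi^\eps\to\psi$ in
$C([-\Lambda,\Lambda];\Sigma)$ for every $\Lambda>0$. In view of
\eqref{eq:lens2}, this gives the second point.

\subsection{Past the focus}
From \eqref{eq:pc}, $w_1^\eps(s)\to w_1(s)$ in $\Sigma$ for each $s<0$.
Also, $w_1(s)\to f_1:=\G^{-1}\psi_+$ in $L^2$ as $s\to0^-$. Fix
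$t\in\,]\pi/2,3\pi/2[$, and let $s_\eps=\eps\tan t$.

Suppose first that $w_1(s)\to f_1$ in $\Sigma$. This is so if
$\sigma\ge\sigma_0(n)$, by Proposition~\ref{prop:known}. It is also true
for small $f$, by Proposition~\ref{prop:loc} with $g=0$ and continuous
dependence at the zero solution. Apply Proposition~\ref{prop:loc} with
$g=f_1$ and $s_0<0$ close to $0$. Then $w_1^\eps\to w_1$ in $\Sigma$,
uniformly near $s=0$, and $w_1^\eps(s_\eps)\to f_1$ in $\Sigma$. This is
the third point in that case. Moreover, $e^{in\pi/2}u^\eps(t+\pi,-x)$
solves \eqref{eq:nl} with initial datum $w_1^\eps(0)=f_1+o(1)$ in
$\Sigma$. Corollary~\ref{cor:iter} follows by induction.

Suppose now that $\sigma<\sigma_0(n)$. Then $0<\alpha<1$, and $u^\eps$ is
global. The quantity
\[
E^\eps(s)=\frac{\|\nabla w_1^\eps\|_{L^2}^2}{2a_\eps(s)}
+\frac{\|w_1^\eps\|_{L^{2\sigma+2}}^{2\sigma+2}}{\sigma+1}
\quad\text{satisfies}\quad
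\frac{dE^\eps}{ds}=\Big(\frac1{2a_\eps}\Big)'\|\nabla w_1^\eps\|_{L^2}^2 .
\]
It is bounded at $s=-1$ and nonincreasing on $[-1,0]$. On
$[0,|s_\eps|]$, it is multiplied by at most
$a_\eps(0)/a_\eps(s_\eps)=|\cos t|^{-\alpha}$. So $w_1^\eps$ is bounded in
$L^2\cap L^{2\sigma+2}$ on $[-1,|s_\eps|]$, uniformly in $\eps$. For
$\phi\in C_0^\infty$, $-1<s'<0$ and $\eps$ small, \eqref{eq:w} yields
\[
|\langle w_1^\eps(s_\eps)-w_1^\eps(s'),\phi\rangle|
\le C_\phi\int_{s'}^{s_\eps}(1+|s|^{-\alpha})\,ds .
\]
Letting $\eps\to0$ and then $s'\to0$, we see that
$w_1^\eps(s_\eps)\to f_1$ weakly in $L^2$. By conservation of mass,
$\|w_1^\eps(s_\eps)\|_{L^2}\to\|f\|_{L^2}=\|f_1\|_{L^2}$, so the
convergence is strong. Interpolation with the bound in $L^{2\sigma+2}$
completes the proof of Theorem~\ref{th:princ}.\qed

\section{An unstable self-similar solution}\label{sec:self}
From now on, $n\ge3$ and $1/n<\sigma<2/(n+2)$. Then $2\sigma<1$ and
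$0<\alpha<1$. Set
\[
\beta=n-\frac1\sigma=\frac{1-\alpha}\sigma>0,\qquad
\gamma=\frac n4-\frac\beta2>\frac12 .
\]
The last inequality is equivalent to $\sigma<2/(n+2)$. For a large
parameter $\kappa$, let $\lambda=\beta+2i\kappa$, $h=1/(4\kappa)$, and
\[
D_s\phi(y)=s^{\lambda/2}\phi(\sqrt s\,y),\qquad
\|D_s\phi\|_{L^2}=s^{-\gamma}\|\phi\|_{L^2}.
\]
If $w$ solves $\E_\eps(w)=0$, then $\theta\mapsto D_sw(s\theta)$ solves
the same equation with $\eps$ replaced by $\eps/s$. The function
$w_*(s)=D_s^{-1}Q$ solves $\E_0(w_*)=0$ if and only if
\begin{equation}\label{eq:Q}
\Delta Q-i(y\cdot\nabla+\lambda)Q=2F(Q).
\end{equation}
We take $Q(y)=\kappa^{1/2\sigma}e^{i|y|^2/4}q_h(\sqrt{2\kappa}\,|y|)$,
where $q=q_h(\rho)$ solves
\begin{equation}\label{eq:q}
q''+\frac{n-1}\rho q'+(1+h^2\rho^2+4i\gamma h)q=F(q),\qquad q(0)=A,\quad q'(0)=0 .
\end{equation}

\subsection{The profile}
\begin{lem}\label{lem:ode}
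Let $0<A<1$. The function $q_0$ is real, and $|q_0|\le A$. For small
$h\ge0$, $q_h$ is global and $|q_h(\rho)|\le C\langle\rho\rangle^{-\beta}$,
with $C$ independent of $h$. In particular, $q_h\to q_0$ uniformly as
$h\to0$.
\end{lem}
\begin{proof}
For $h=0$, the energy $q'^2+q^2-|q|^{2\sigma+2}/(\sigma+1)$ has derivative
$-2(n-1)q'^2/\rho$. Hence $|q_0|\le A$ and
$\int_1^\infty q_0'^2\,d\rho/\rho<\infty$. Some sequence of translates of
$q_0$ therefore converges in $C^1([0,1])$ to a constant root of $q=F(q)$,
which must be $0$. So the energy tends to $0$, and
$(q_0,q_0')\to0$ at infinity.

For $h\ge0$, set $\omega=\sqrt{1+h^2\rho^2}$, $\theta=h\rho/\omega\in[0,1[$,
$E=|q'|^2+\omega^2|q|^2$, and
\[
\tilde E=E-\frac{|q|^{2\sigma+2}}{\sigma+1}
+\frac{n-1+\theta^2}\rho\RE(\bar qq').
\]
Let $e=|q|^{2\sigma}+1/\rho$. Then $\tilde E=(1+O(e))E$, and by
\eqref{eq:q},
\[
\rho\tilde E'=(\theta^2-n+1)E-8\gamma h\rho\RE(iq\bar q')+O(e)E,
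\]
uniformly in $h$. The middle term is at most $4\gamma\theta E$. As long
as $e$ is small, $G=\tilde E/\omega^2$ thus satisfies
\[
\rho G'\le\big(1-n-\theta^2+4\gamma\theta+Ce\big)G\le(-2\beta+Ce)G .
\]
Here we used that $4\gamma\theta-\theta^2$ is increasing on $[0,1]$,
since $\gamma>1/2$. Fix a large $\rho_0$. By continuous dependence on
$[0,\rho_0]$, $G(\rho_0)$ and $e(\rho_0)$ are small for small $h$. Since
$|q|^2\lesssim G$, a continuity argument gives
$G(\rho)\le G(\rho_0)(\rho_0/\rho)^\beta$ for all $\rho\ge\rho_0$. Then
$e/\rho$ is integrable, and $G\lesssim\rho^{-2\beta}$.
\end{proof}

\subsection{Linear instability}
Consider the linearized equation
\begin{equation}\label{eq:lin}
i\d_sz+\tfrac12\Delta z=s^{-\alpha}F'(w_*)z .
\end{equation}
The change of unknown
$z=s^{-\gamma-\lambda/2}e^{i|x|^2/4s}\zeta(\kappa\log s,\sqrt{2\kappa/s}\,x)$
turns it into
\begin{equation}\label{eq:zeta}
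\dot\zeta=\mathcal L_h\zeta:=J(H_h+B_h)\zeta,\qquad
H_h=-\Delta-1-h^2|x|^2,\quad B_h=F'(q_h(|x|)),
\end{equation}
where $J$ is the multiplication by $-i$. We identify $\C$ with $\R^2$ and
complexify, so that $\mathcal L_h$ acts on $L^2(\R^n;\C^2)$. Recall that
$H_h$ is essentially self-adjoint on $C_0^\infty$.

\begin{lem}\label{lem:inst}
There exists $A\in\,]0,1[$ such that $\mathcal L_0$ has an eigenvalue
$\mu_0>0$.
\end{lem}
\begin{proof}
Let $L=-\Delta-1+|q_0|^{2\sigma}$ and $V=2\sigma|q_0|^{2\sigma}$. The
eigenvalue problem reads $L\zeta_2=\mu\zeta_1$,
$(L+V)\zeta_1=-\mu\zeta_2$. For $\mu>0$, the operator
\[
K_\mu=V^{1/2}L(L^2+\mu^2)^{-1}V^{1/2}
\]
is self-adjoint, compact, and norm continuous in $\mu$. It tends to $0$
as $\mu\to\infty$. If $K_\mu\phi=-\phi$ with $\phi\ne0$, set
$u=-(L^2+\mu^2)^{-1}V^{1/2}\phi$. Then $(\zeta_1,\zeta_2)=(Lu,\mu u)$ is an
eigenfunction, because $V^{1/2}\zeta_1=\phi$. So it is enough to find
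$A$, $\mu$ and $\phi$ such that
\begin{equation}\label{eq:test}
\langle K_\mu\phi,\phi\rangle<-\|\phi\|_{L^2}^2 .
\end{equation}

Let $\rho_A$ be the first point where $q_0=1/2$. As $A\to1$,
$\rho_A\to\infty$. Along a sequence, $q_0(\rho_A+\cdot)$ converges locally
uniformly to a solution of $q''+q=F(q)$ on $\R$, with $|q|\le1$,
$q(0)=1/2$, and $q\ge1/2$ on $\R_-$. Non-constant periodic orbits of this
equation change sign. Hence the limit is the heteroclinic orbit
$q_\infty$, for which $|q_\infty|<1$ and $q_\infty(\mp\infty)=\pm1$. Since
$q_0(|x+\rho_Ae_1|)\to q_\infty(x_1)$ pointwise and boundedly, the
translates of $K_\mu$ converge strongly to the operator $K_\mu^\infty$
built from $q_\infty(x_1)$. It suffices to prove \eqref{eq:test} for
$K_\mu^\infty$.

After a Fourier transform in $x'=(x_2,\dots,x_n)$, $K_\mu^\infty$ acts on
each fiber as
\[
V_\infty^{1/2}\frac{L_1+|\xi'|^2}{(L_1+|\xi'|^2)^2+\mu^2}V_\infty^{1/2},\qquad
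L_1=-\d_1^2-1+|q_\infty|^{2\sigma},\quad V_\infty=2\sigma|q_\infty|^{2\sigma}\le1 .
\]
The potential in $L_1$ is negative and vanishes at infinity. So $L_1$ has
a simple lowest eigenvalue $-e_0<0$, with normalized eigenfunction
$\varphi>0$, at a distance $e_1>0$ from the rest of the spectrum. Take
$\mu<\min(e_0,e_1/2)$ and $|\xi'|^2=e_0-\mu$. On this fiber, the quadratic
form evaluated at $\varphi$ is at most
\[
-\frac1{2\mu}\Big(\int V_\infty^{1/2}\varphi^2\Big)^2+\frac2{e_1},
\]
which is less than $-1$ if $\mu$ is small. The inequality persists for
nearby $\xi'$. Thus \eqref{eq:test} holds with
$\phi=\varphi(x_1)\phi'(x')$, where $\widehat{\phi'}$ is supported near
$\xi'$.
\end{proof}

We fix such an $A$. Let $\T$ be the real-linear operator
$z(1)\mapsto D_2z(2)$ on $L^2$ defined by \eqref{eq:lin}.

\begin{prop}\label{prop:T}
The operator $\T-D_2U_0(1)$ is compact. If $\kappa$ is large, the
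complexification of $\T$ has an eigenvalue of modulus larger than $1$.
\end{prop}
\begin{proof}
For $\chi\in C_0^\infty$, the map $\phi\mapsto\chi U_0(s-2)\phi$ is compact
from $L^2$ to $L^2([1,2]\times\R^n)$, by the local smoothing effect and
the Aubin--Lions lemma. So is its adjoint. Since $F'(w_*)$ tends to zero
as $|x|\to\infty$, uniformly for $s\in[1,2]$, the first assertion follows
from Duhamel's formula.

For $\RE\mu>0$, let $\mathcal R_h(\mu)=(\mu-JH_h)^{-1}$, whose norm is at
most $1/\RE\mu$. By local elliptic regularity,
$\mathcal C_h(\mu)=JB_h\mathcal R_h(\mu)$ is compact, and $\mu$ is an
eigenvalue of $\mathcal L_h$ if and only if $I-\mathcal C_h(\mu)$ is not
invertible. We claim that $\mathcal C_h\to\mathcal C_0$ in norm, locally
uniformly in $\mu$. By Lemma~\ref{lem:ode}, it is enough to prove this
for $\chi\mathcal R_h$, with $\chi\in C_0^\infty$. Let $h_j\to0$,
$\mu_j\to\mu$, and $g_j\rightharpoonup g$ in $L^2$. Then
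$u_j=\mathcal R_{h_j}(\mu_j)g_j$ is bounded in $L^2$ and in
$H^2_{\rm loc}$. Any weak limit $u\in L^2$ solves $(\mu-JH_0)u=g$. Hence
$\chi u_j\to\chi\mathcal R_0(\mu)g$ strongly. The sequence
$\chi\mathcal R_0(\mu_j)g_j$ has the same limit, and the claim follows.

By the analytic Fredholm theorem, $I-\mathcal C_0$ is invertible on the
boundary of a disk $\{|\mu-\mu_0|\le\delta\}$, with $\delta<\mu_0/2$.
Suppose that $I-\mathcal C_h$ is invertible in the whole disk, for a
sequence $h\to0$. By the maximum principle, $(I-\mathcal C_h(\mu_0))^{-1}$
is then bounded, so $I-\mathcal C_0(\mu_0)$ is injective, which is false.
Thus, for small $h$, $\mathcal L_h$ has an eigenvalue with real part at
least $\mu_0/2$. By \eqref{eq:zeta}, $\T$ is conjugate to
$2^{-\gamma}\exp(\kappa\log2\,\mathcal L_h)$. It has an eigenvalue of
modulus at least $2^{\kappa\mu_0/2-\gamma}$.
\end{proof}

We fix such a $\kappa$. From now on, constants may depend on $Q$.

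\section{When the power is below the threshold}\label{sec:neg}
The solution $w_*$ has infinite mass. We first localize it, with an error
which is small in $L^2$ after the rescaling $D_s$.

\subsection{WKB expansion away from the origin}
Let $g\ge0$ be smooth and radial, with $g=0$ for $|x|\le1$ and $g=|x|$ for
$|x|\ge2$. For a constant $c\ne0$, fixed in Lemma~\ref{lem:match}, define
\begin{equation}\label{eq:f}
f=e^{\Phi_0},\qquad\Phi_0(x)=\log c-\lambda\log|x|-g(x).
\end{equation}
Since $\beta+1<n/2$, we have $f\in\Sigma$. Set $\Phi_0^\eps=\Phi_0$ and
\[
\Phi^\eps_{j+1}(s)=\Phi_0+i\int_0^s\mathcal H_\eps(\Phi_j^\eps)\,ds',\qquad
\mathcal H_\eps(\Phi)=\tfrac12\Delta\Phi+\tfrac12\nabla\Phi\cdot\nabla\Phi
-a_\eps e^{2\sigma\RE\Phi}.
\]
Then
\begin{equation}\label{eq:res}
\E_\eps(e^{\Phi_j^\eps})=-i\d_s(\Phi^\eps_{j+1}-\Phi^\eps_j)\,e^{\Phi^\eps_j}.
\end{equation}
Denote $d=\min(|x|,1)$, $\vartheta=(s/d^2)^{1-\alpha}$ and
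$\nu_0=(1-\alpha)/2$.

\begin{lem}\label{lem:wkb}
For $0<s\le d^2$, $j,l\ge0$ and $l'\in\{0,1\}$, uniformly in
$\eps\in[0,1]$,
\begin{align*}
|(s\d_s)^{l'}\nabla^l(\Phi^\eps_{j+1}-\Phi^\eps_j)|&\lesssim d^{-l}\vartheta^{j+1},\\
|(s\d_s)^{l'}\nabla^l(\Phi^\eps_j-\Phi^0_j)|&\lesssim d^{-l}\vartheta\,(\eps/s)^{\nu_0}.
\end{align*}
\end{lem}
\begin{proof}
We have $|\nabla^l\Phi_0|\lesssim d^{-l}$ for $l\ge1$,
$e^{2\sigma\RE\Phi_0}\lesssim d^{-2(1-\alpha)}$, and
$d^{-2}\le\vartheta/s$. Hence
$|\nabla^l\mathcal H_\eps(\Phi_0)|\lesssim d^{-l}\vartheta/s$. Suppose that
$\Phi$ and $\tilde\Phi$ differ from $\Phi_0$ by functions whose $l$-th
derivatives are $O(d^{-l})$, and that
$|\nabla^l(\Phi-\tilde\Phi)|\lesssim d^{-l}e(s,x)$, for all $l$. By
Leibniz' rule,
\[
|\nabla^l(\mathcal H_\eps(\Phi)-\mathcal H_\eps(\tilde\Phi))|
\lesssim d^{-l}e\,\vartheta/s .
\]
Both estimates follow by induction on $j$ and integration in $s$. For the
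second one, we also use $0\le a_0-a_\eps\le s^{-\alpha}(\eps/s)^{\nu_0}$
and $\nu_0<1-\alpha$.
\end{proof}

Fix $N$ such that $2(1-\alpha)(N+1)\ge n$. Let $\Phi_j^*$ be the phases
obtained with $g=0$ and $\eps=0$. They coincide with $\Phi_j^0$ for
$|x|<1$, and satisfy the first estimate of the lemma with $d=|x|$. By
scaling, $e^{\Phi_N^*(s)}=D_s^{-1}Q_N$. The function $Q_N$ is radial,
$Q_N=c|y|^{-\lambda}(1+O(|y|^{-2(1-\alpha)}))$, and by \eqref{eq:res} it
solves \eqref{eq:Q} up to $O(|y|^{-n})$ for $|y|\ge1$.

\subsection{Matching with the self-similar solution}
\begin{lem}\label{lem:match}
There exists $c\ne0$ such that, for $\rho=|y|\ge1$,
\[
|Q-Q_N|+\rho^{-1}|\d_\rho(Q-Q_N)|\lesssim\rho^{\beta-n}.
\]
\end{lem}
\begin{proof}
Let $\mathcal P=\d_\rho^2+(\frac{n-1}\rho-i\rho)\d_\rho-i\lambda$. In the
variable $i\rho^2/2$, $\mathcal PZ=0$ is Kummer's equation with parameters
$(\lambda/2,n/2)$. It has solutions \cite[\S13.7]{DLMF}
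\[
Z_1=\rho^{-\lambda}(1+O(\rho^{-2})),\qquad
Z_2=e^{i\rho^2/2}\rho^{\lambda-n}(1+O(\rho^{-2})),
\]
with $Z_1'=O(\rho^{-\beta-1})$ and $Z_2'\sim i\rho Z_2$. Their Wronskian has
modulus $\rho^{1-n}$. Suppose that $\mathcal PZ=O(\rho^{-\mu})$, with
$\mu>\beta$ and $\mu\ne n-\beta$. Variation of constants gives
$Z=c_1Z_1+c_2Z_2$ and $Z'=c_1Z_1'+c_2Z_2'$, with
$c_1'=O(\rho^{\beta-1-\mu})$ and $c_2'=O(\rho^{n-\beta-1-\mu})$. Hence, for
some constant $c(Z)$,
\begin{equation}\label{eq:var}
|Z-c(Z)Z_1|+\rho^{-1}|Z'-c(Z)Z_1'|\lesssim\rho^{-\min(\mu,n-\beta)}.
\end{equation}
This applies to $Q$, since
$\mathcal PQ=2F(Q)=O(\rho^{-\beta-2\sigma\beta})$. Take $c=c(Q)$, and put
$Q_N=0$ if $c=0$. Then $Z=Q-Q_N$ is $O(\rho^{-\mu})$ for some $\mu>\beta$,
and
\[
|\mathcal PZ|\lesssim\rho^{-2\sigma\beta}|Z|+\rho^{-n}.
\]
So $c(Z)=0$, and finitely many applications of \eqref{eq:var} give the
estimate. If $c$ were zero, we would have $Q\in H^1$, because
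$\beta+1<n/2$. Then $w_*$ would be an $H^1$ solution with non-constant
mass $s^{2\gamma}\|Q\|_{L^2}^2$, which is impossible.
\end{proof}

Let $\chi$ be smooth and radial, with $0\le\chi\le1$, $\chi=0$ for
$|y|\le1$ and $\chi=1$ for $|y|\ge2$. By Lemma~\ref{lem:match},
$R:=Q-\chi Q_N$ belongs to $\Sigma$. For $0<s\le1$, define
\[
v^\eps(s)=\chi(\cdot/\sqrt s)\,e^{\Phi_N^\eps(s)},\qquad
w^\eps_\app(s)=v^\eps(s)+D_s^{-1}R .
\]
By Lemma~\ref{lem:wkb} and dominated convergence, $v^\eps(s)\to f$ in
$\Sigma$ as $s\to0$, uniformly in $\eps$, and $v^\eps(s)\to v^0(s)$ in
$L^2$ as $\eps\to0$. The same lemma and \eqref{eq:res} give
\begin{equation}\label{eq:v}
\begin{aligned}
&|D_sv^\eps|+|\nabla D_sv^\eps|\lesssim\langle y\rangle^{-\beta},\qquad
|\nabla D_sv^\eps|\lesssim|D_sv^\eps|\ \text{ for }|y|\ge2,\\
&|sD_s\E_\eps(v^\eps)|+|\nabla sD_s\E_\eps(v^\eps)|\lesssim\langle y\rangle^{-n}.
\end{aligned}
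\end{equation}
For the last bound, note that
$e^{-g}\vartheta^{N+1}\lesssim|y|^{-n}$, where $y=x/\sqrt s$.

\begin{lem}\label{lem:app}
There exists $\nu_1\in\,]0,\nu_0]$ such that, for $0\le\eps\le s\le1$,
$s>0$,
\[
\|sD_s\E_\eps(w^\eps_\app)\|_{L^2}+\|D_sw^\eps_\app-Q\|_{L^\infty}
\lesssim(s+\eps/s)^{\nu_1}.
\]
\end{lem}
\begin{proof}
Let $v_*=D_s^{-1}(\chi Q_N)$ and $\tilde R=D_s^{-1}R$. Since
$\E_0(v_*+\tilde R)=0$,
\[
\E_\eps(w_\app^\eps)=\E_\eps(v^\eps)-\E_0(v_*)
-a_\eps\big(F(v^\eps+\tilde R)-F(v^\eps)\big)
+a_0\big(F(v_*+\tilde R)-F(v_*)\big).
\]
Apply $sD_s$. Each of the four terms is $O(\langle y\rangle^{\beta-n})$.
For $|y|<s^{-1/2}$ we have $v_*=v^0$, so their sum is
$O((\eps/s)^{\nu_0})$ by Lemma~\ref{lem:wkb}. The sum is therefore
$O((\eps/s)^{\nu_0}+s^{(n-\beta)/2})$ everywhere. It is also bounded in
$L^p$ for some $p<2$, and we interpolate. In the same way,
$D_sw^\eps_\app-Q=D_s(v^\eps-v_*)=O((\eps/s)^{\nu_0}+s^{\beta/2})$.
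\end{proof}

\subsection{A general estimate}
Since $\sigma<2/n$, \eqref{eq:w} is globally well-posed in $L^2$, $H^1$ and
$\Sigma$ on intervals where $a_\eps$ is bounded. Its solutions depend
continuously in $L^2$ on the datum and on the coefficient \cite{Caz}.
For $Z\in L^2$, let $w$ be the solution of \eqref{eq:w} with
$w(s)=w^\eps_\app(s)+D_s^{-1}Z$. Define
\[
\Psi_s^\eps(Z)=D_{2s}(w-w^\eps_\app)(2s).
\]

\begin{lem}\label{lem:step}
For any small $\delta>0$, there exists $\eta>0$ such that the following
holds when $s+\eps/s\le\eta$.
\begin{enumerate}
\item $\|\Psi_s^\eps(0)\|_{L^2}\le C(s+\eps/s)^{\nu_1}$, and
$\Psi_s^\eps-\T$ is $\delta$-Lipschitz on $\{\|Z\|_{L^2}\le\eta\}$.
\item If $Z\in H^1$ and $\|Z\|_{L^2}\le\eta$, then
\begin{align*}
\|\nabla(R+\Psi_s^\eps(Z))\|_{L^2}&\le(2^{1/2-\gamma}+C\delta)
\|\nabla(R+Z)\|_{L^2}+C_\delta,\\
\sup_{1\le\theta\le2}\|D_s(w-v^\eps)(s\theta)\|_{H^1}&\le C(1+\|R+Z\|_{H^1}).
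\end{align*}
\end{enumerate}
\end{lem}
\begin{proof}
For $\theta\in[1,2]$, let $W$, $W_\app$ and $\mathcal V$ be the images
under $D_s$ of $w(s\theta)$, $w^\eps_\app(s\theta)$ and $v^\eps(s\theta)$.
Let $a=a_{\eps/s}$, so that $W$ solves \eqref{eq:w} with coefficient $a$.
Let $(q,2\sigma+2)$ be admissible, and
$\mathsf S=L^\infty L^2\cap L^qL^{2\sigma+2}$. On an interval $I$,
\begin{equation}\label{eq:sub}
\||z|^{2\sigma}z'\|_{L^{q'}L^{(2\sigma+2)'}}
\le|I|^{1-n\sigma/2}\|z\|_{\mathsf S}^{2\sigma}\|z'\|_{\mathsf S}.
\end{equation}
The function $W_\app$ is bounded. So Lemma~\ref{lem:app}, \eqref{eq:sub}
and Strichartz inequalities give, by a continuity argument,
\[
\|W-W_\app\|_{\mathsf S}\lesssim\|Z\|_{L^2}+(s+\eps/s)^{\nu_1}.
\]
This proves the bound on $\Psi^\eps_s(0)$.

The function $F'$ is H\"older continuous of order $2\sigma$. If
$\|z\|_{\mathsf S}\lesssim\eta^{\nu_1}$, we thus have
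\[
|aF'(W_\app+z)-a_0F'(w_*)|\lesssim\eta^{2\sigma\nu_1}+|z|^{2\sigma}.
\]
Replace the potential in \eqref{eq:lin} by $aF'(W_\app+z)$, or by an
average of such potentials. By \eqref{eq:sub}, this changes $\T$ by at
most $\delta$ in operator norm, if $\eta$ is small. The difference of two
solutions $W$ solves such a linear equation. The first point follows.

Let $U=W-\mathcal V$, which is bounded in $L^\infty L^2$. Note that
$U(1)=R+Z$ and $D_2U(2)=R+\Psi_s^\eps(Z)$. We have
\begin{equation}\label{eq:grad}
\big(i\d_\theta+\tfrac12\Delta-aF'(W)\big)\d_jU
=a\big(F'(\mathcal V+U)-F'(\mathcal V)\big)\d_j\mathcal V
-\d_j\E_{\eps/s}(\mathcal V).
\end{equation}
The right-hand side is bounded in $L^\infty L^2$. Indeed, the last term is
controlled by \eqref{eq:v}. The first one is $O(1+|U|)$ for $|y|\le3$. It
is $O(|U|)$ for $|y|\ge3$, by \eqref{eq:v} and the inequality
$|F'(\mathcal V+U)-F'(\mathcal V)|\lesssim|\mathcal V|^{2\sigma-1}|U|$.
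This gives the last estimate of the lemma, and also
\[
\|\d_jD_2U(2)-\sqrt2\,\T\d_jU(1)\|_{L^2}\le\sqrt2\,\delta\|\d_jU(1)\|_{L^2}+C .
\]
Write $\T=D_2U_0(1)+\mathcal C$. The first term has norm $2^{-\gamma}$.
Since $\mathcal C$ is compact, its norm on functions with large
frequencies is small, so
$\|\mathcal C\d_j\phi\|_{L^2}\le\delta\|\d_j\phi\|_{L^2}+C_\delta\|\phi\|_{L^2}$.
The second point follows.
\end{proof}

\subsection{Solutions with a prescribed unstable component}
By Proposition~\ref{prop:T}, the spectrum of $\T$ in $\{|z|>2^{-\gamma}\}$
consists of isolated eigenvalues of finite multiplicity. Let $P_-$,
$P_0$ and $P_+$ be the real spectral projections for $|z|<1$, $|z|=1$ and
$|z|>1$. Then $P_0$ and $P_+$ have finite rank, and $P_+\ne0$. For some
$\nu\in\,]0,\nu_1]$ and all $j\ge0$,
\begin{equation}\label{eq:tri}
\|\T^jP_-\|+\|\T^{-j}P_+\|\le C2^{-2\nu j},\qquad
\|\T^{\pm j}P_0\|\le C2^{\nu j/2}.
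\end{equation}
By density, the range of $P_-$ has a finite dimensional complement
$\mathcal Y\subset C_0^\infty$.

Let $M$ be a large integer, and let $\eps>0$ be small. Set $s_k=2^k$ and
$k_1=-M$, and define $k_0<k_1$ by $2^M\eps\le s_{k_0}<2^{M+1}\eps$. Let
$k_*$ be the integer part of $(k_0+k_1)/2$, and
\[
m_k=2^{-\nu\min(k-k_0,\,k_1-k)}.
\]
For $\xi$ in the range of $P_+$, consider the linear problem
\begin{equation}\label{eq:bvp}
Z_{k+1}=\T Z_k+G_k\quad(k_0\le k<k_1),\qquad
Z_{k_0}\in\mathcal Y,\quad P_0Z_{k_*}=0,\quad P_+Z_{k_1}=\xi .
\end{equation}
We solve for $P_+Z$ backward from $k_1$, and for $P_0Z$ in both
directions from $k_*$. The condition $Z_{k_0}\in\mathcal Y$ then
determines $P_-Z_{k_0}$, and we solve for $P_-Z$ forward. We have
$m_j\le2^{\nu|j-k|}m_k$ for all $j,k$, and $m_j\le C2^{-\nu|j-k|}m_k$ when
$j$ lies between $k_*$ and $k$. Summing geometric series, \eqref{eq:tri}
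yields
\[
\max_k\frac{\|Z_k\|_{L^2}}{m_k}
\le C_1\Big(\|\xi\|_{L^2}+\max_k\frac{\|G_k\|_{L^2}}{m_k}\Big),
\]
with $C_1$ independent of $\eps$ and $M$.

Fix $\delta$ such that $C_1\delta\le1/2$ and $2^{1/2-\gamma}+C\delta<1$,
which is possible because $\gamma>1/2$. Let $\eta$ be given by
Lemma~\ref{lem:step}. For $k_0\le k\le k_1$,
\[
s_k+\eps/s_k\le2^{1-M},\qquad(s_k+\eps/s_k)^{\nu_1}\le2^{(1-M)\nu_1}m_k .
\]
Fix $M$ so large that $2^{1-M}\le\eta$ and
$C_1\|\Psi^\eps_{s_k}(0)\|_{L^2}\le\eta m_k/4$. Assume that
$C_1\|\xi\|_{L^2}\le\eta/4$. By the contraction principle,
\eqref{eq:bvp} with $G_k=(\Psi_{s_k}^\eps-\T)(Z_k)$ has a solution such
that $\|Z_k\|_{L^2}\le\eta m_k$.

Let $w^{\eps,\xi}\in C(\R;\Sigma)$ be the solution of \eqref{eq:w} equal to
$w^\eps_\app(s_{k_0})+D_{s_{k_0}}^{-1}Z_{k_0}$ at time $s_{k_0}$. Then
$D_{s_k}(w^{\eps,\xi}-w^\eps_\app)(s_k)=Z_k$ for all $k$. In particular,
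\begin{equation}\label{eq:xi}
P_+D_{s_{k_1}}(w^{\eps,\xi}-w^\eps_\app)(s_{k_1})=\xi .
\end{equation}

\begin{lem}\label{lem:back}
For small $\eps$, $w^{\eps,\xi}$ is bounded in $C([0,s_{k_1}];\Sigma)$.
Moreover, $w^{\eps,\xi}(s)\to f$ in $\Sigma$ as $(s,\eps)\to(0,0)$ with
$s\ge0$.
\end{lem}
\begin{proof}
Write $w=w^{\eps,\xi}$ and $\bar s=s_{k_0}$. Since $\mathcal Y$ is finite
dimensional, $R+Z_{k_0}$ is bounded in $\Sigma$. By the second point of
Lemma~\ref{lem:step}, $R+Z_k$ is bounded in $H^1$, uniformly in $k$ and
$\eps$. Undoing the scaling, we get
\begin{equation}\label{eq:H1}
\|w(s)-v^\eps(s)\|_{H^1}\lesssim s^{\gamma-1/2},\qquad\bar s\le s\le s_{k_1}.
\end{equation}

On $[0,\bar s]$, we compare $w$ with
$\tilde v(s)=\chi(\cdot/\sqrt{\bar s})e^{\Phi_N^\eps(s)}$. For
$\theta\in[0,1]$, set $\mathcal V=D_{\bar s}\tilde v(\bar s\theta)$ and
$U=D_{\bar s}w(\bar s\theta)-\mathcal V$. The coefficient $a_{\eps/\bar s}$
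is at most $2^{M+1}$. By Lemma~\ref{lem:wkb}, $\mathcal V$ satisfies the
first line of \eqref{eq:v}, and $\E_{\eps/\bar s}(\mathcal V)$ is bounded in
$L^1(0,1;H^1)$. Since $2\sigma\le1$,
\[
\big|\IM\big((F(\mathcal V+U)-F(\mathcal V))\bar U\big)\big|
=\big||\mathcal V+U|^{2\sigma}-|\mathcal V|^{2\sigma}\big|\,
|\IM(\mathcal V\bar U)|\le|\mathcal V|^{2\sigma}|U|^2 .
\]
As $U(1)=R+Z_{k_0}$, Gronwall's lemma bounds $U$ in $L^\infty(0,1;L^2)$.
Strichartz inequalities and \eqref{eq:sub}, on a bounded number of short
intervals, then bound $U$ in $\mathsf S$. The same argument, applied to
\eqref{eq:grad}, bounds $\nabla U$. Hence
$\|w(s)-\tilde v(s)\|_{H^1}\lesssim\bar s^{\gamma-1/2}$ on $[0,\bar s]$.
By dominated convergence, $\tilde v(s)\to f$ in $H^1$ as $\eps\to0$,
uniformly on this interval. Together with \eqref{eq:H1}, this proves the
lemma with $H^1$ in place of $\Sigma$.

Finally, $w(\bar s)\to f$ in $\Sigma$ as $\eps\to0$, and
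$|\frac d{ds}\|xw\|_{L^2}|\le\|\nabla w\|_{L^2}$. So $\|xw(s)\|_{L^2}$ is
bounded, and tends to $\|xf\|_{L^2}$ as $(s,\eps)\to(0,0)$. Since
$xw(s)\to xf$ weakly in $L^2$, the convergence is strong.
\end{proof}

\subsection{Proof of Theorem~\ref{th:sharp}}
Let $f$ be given by \eqref{eq:f}, and let $\xi$ be as above. The embedding
$\Sigma\subset L^2$ is compact. So any sequence $\eps\to0$ has a
subsequence along which $w^{\eps,\xi}(s_{k_1})$ converges in $L^2$ to an
element of $\Sigma$. Let $w^\xi\in C(]0,\infty[;\Sigma)$ be the solution of
$\E_0(w^\xi)=0$ with this value at time $s_{k_1}$. By continuous
dependence, $w^{\eps,\xi}(s)\to w^\xi(s)$ in $L^2$ for each $s>0$.
Lemma~\ref{lem:back} and the lower semicontinuity of the norm show that
$w^\xi(s)\to f$ in $\Sigma$ as $s\to0^+$.

By \eqref{eq:pc}, $w^\xi$ defines a global solution $\psi^\xi$ of
\eqref{eq:nls} which satisfies \eqref{eq:final}. Passing to the limit in
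\eqref{eq:xi}, we find
\[
P_+D_{s_{k_1}}(w^\xi-w^0_\app)(s_{k_1})=\xi .
\]
Distinct values of $\xi$ therefore give distinct solutions. This is the
first point.

For the second point, take two such vectors $\xi\ne\xi'$. Carry out the
extraction for $\xi$ and $\xi'$ along two disjoint sequences $\eps\to0$.
Define $r^\eps=w^{\eps,\xi}(0)-f$ on the first subsequence,
$r^\eps=w^{\eps,\xi'}(0)-f$ on the second one, and $r^\eps=0$ otherwise. By
Lemma~\ref{lem:back}, $r^\eps\to0$ in $\Sigma$. Along the first
subsequence, $w_0^\eps=w^{\eps,\xi}$, so $\psi^\eps(-1)\to\psi^\xi(-1)$ in
$L^2$ by \eqref{eq:pc}. By continuous dependence and \eqref{eq:lens2},
\[
\eps^{n/2}u^\eps(\pi/2,\eps\,\cdot)=\psi^\eps(0)\longrightarrow\psi^\xi(0)
\quad\text{in }L^2 .
\]
Along the second subsequence, the limit is $\psi^{\xi'}(0)$. The two
limits differ, by uniqueness for the Cauchy problem associated with
\eqref{eq:nls}.\qed

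\end{document}
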